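# IDENTIFIABILITY OF SPECIES NETWORKS FROM SEQUENCES WITHOUT A MOLECULAR CLOCK

Claude

*Autonomous unpublished manuscript*

We study which species networks can be recovered from aligned sequences when gene flow and incomplete lineage sorting act together and every branch has its own substitution process. Earlier theory for networks assumes that gene trees are known, ignores lineage sorting or imposes a molecular clock. We need none of these assumptions, and we use only pairwise site patterns, with one sequence per species. The tree of blobs of every binary network is shown to be generically identifiable. For DNA and protein data under the general Markov model, so is the whole semidirected topology of a galled tree-child network without short cycles. This class has unbounded level and contains all triangle-free level-1 networks. Any arrangement of reticulations becomes identifiable once an outgroup and two further taxa per hybrid edge are sampled. Consistent estimators are given, including a bias-corrected one for many small classes of sites with different parameters.

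## 1. Introduction.

Hybridization and introgression are now found in many groups of organisms, and their history is described by a network rather than a tree. The standard model is the *network multispecies coalescent*, in which gene trees differ because of both gene flow and incomplete lineage sorting. Sequences evolve along the gene trees, and only the sequences are observed. The basic statistical question is whether their distribution determines the network.

Three lines of work address parts of this question. The first takes gene tree topologies as data. Solís-Lemus and Ané [17] and Baños [6] treated level-1 networks, whose cycles are disjoint; see also [10]. Allman, Baños, Mitchell and Rhodes [2] identified the tree of blobs, and Allman, Ané, Baños and Rhodes [1] identified classes of galled tree-child networks. Gene trees must be estimated, however, and with loci of bounded length this can make the analysis inconsistent even for species trees [16].

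The second line uses site patterns but omits the coalescent, so that each site evolves on a tree displayed by the network. See Gross et al. [12], Brits et al. [7] and, for the general Markov model on level-1 networks, Casanellas et al. [8].

The third line keeps both the sequences and the coalescent. For species trees there are several results [4, 9, 11, 14], some without a clock. For networks, the closest result to ours is that of Allman, Baños and Rhodes [3]. They assume an ultrametric level-1 network and a mixture of reversible substitution processes whose rates are shared by contemporary lineages. They recover the cycles of length at least four, and the hybrid vertices in cycles of length at least five. Their argument compares the sizes of three distances and so depends on the clock. To our knowledge, identifiability in this line has remained open without a clock, even at level one, and beyond level one, even with a clock.

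We allow an arbitrary rate matrix and coalescent length on every branch, and prove the following for almost all parameter values.

1. The tree of blobs of any binary network is determined by pairwise site patterns. The same data show whether three taxa meet at a single vertex or in a reticulate blob.
2. For an even number of states, at least four, the semidirected topology of any binary network in the class $\mathfrak C_4$ of [1] is determined. For 4-cycles this includes both the circular order and the hybrid vertex.
3. For an even number of states, a rooted network with any arrangement of reticulations is determined if it has an outgroup and two sampled clades branch off just above every hybrid edge.
4. These features can be estimated consistently, even from classes of sites of bounded size that each have their own parameters.

Our starting point is that pairwise site patterns are exactly the covariances of a linear structural equation model with matrix coefficients. Scalar models of this kind are familiar for allele frequencies under drift [15, 18], and positive definite forms were used for coalescent site patterns in [4]. Two further facts drive the proofs. Reticulation destroys a matrix symmetry that holds on trees, and $\det(-M)=-\det M$ in odd dimension, which lets us tell the two sides of a branch point apart.

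Section 2 sets out the model and two basic tests. Section 3 turns to whole networks and Section 4 to estimation. All proofs are collected in the Appendix.

## 2. Pairwise site patterns.

A *network* $N$ is a finite acyclic directed graph without parallel edges. Its root $r$ has two children, its *taxa* are the labeled leaves, its *tree vertices* have one parent and two children, and its *hybrid vertices* have two parents and one child. Edges into hybrid vertices are *hybrid edges* and the others are *tree edges*. Suppressing the root and forgetting the directions of tree edges gives the *semidirected network*.

A *cut edge* is one whose removal disconnects the underlying undirected graph. The components left after all cut edges are removed are the *blobs*. The *tree of blobs* is the unrooted tree whose splits are the bipartitions of the taxa induced by cut edges. A vertex counts as its own ancestor, and $N[Z]$ is the subgraph induced by the ancestors of a set $Z$ of taxa.

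There are $\kappa\ge2$ states, and $d=\kappa-1$. Each edge $e$ has a length $\tau_e>0$ in coalescent units, a rate matrix $Q_e$ with positive off-diagonal entries and an inheritance probability $\gamma_e>0$. The $\gamma_e$ sum to one over the edges into a vertex.

One lineage starts from each taxon. Going back in time, lineages choose parent edges independently with probabilities $\gamma_e$, and each pair within an edge coalesces at rate one. Above the root is a population of infinite duration, in which states follow a stationary chain with rate matrix $Q_r$ of the same kind. Going forward, a lineage in $e$ changes state according to $Q_e$. No relation among the parameters of different edges is assumed.

A statement holds *generically* if it holds outside the zero set of a nonzero analytic function on this parameter space $\Theta(N)$, and hence almost everywhere. A feature is *generically identifiable* in a class of networks if a single rule recovers it generically for every network in the class.

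Let $\pi_v$ be the state distribution of a lineage at vertex $v$. Let $F_{vw}$ be the joint distribution for two distinct lineages started at $v$ and $w$, where $v=w$ is allowed. The rows and columns of $F_{vw}-\pi_v\pi_w^T$ sum to zero. We restrict this matrix to the space $V_0$ of vectors with zero sum and write it, in a fixed orthonormal basis, as a $d\times d$ matrix $C_{vw}$. Our data are the $C_{ab}$ for distinct taxa $a$ and $b$. Let $\Lambda_e$ be the restriction of $\exp(\tau_eQ_e^T)$ to $V_0$, and note that $\det\Lambda_e>0$.

PROPOSITION 2.1. *The matrix $C_{rr}$ is positive definite, and there are positive definite matrices $\Omega_e$ with the following property. Let $X_r\sim N(0,C_{rr})$ and $\xi_e\sim N(0,\Omega_e)$ be independent, and put*

$$X_v=\sum_{e=(u,v)}\gamma_e(\Lambda_eX_u+\xi_e),\qquad v\ne r. \tag{2.1}$$

*Then $C_{vw}=\operatorname{Cov}(X_v,X_w)$ for all $v$ and $w$. Each $C_{vw}$ is analytic on $\Theta(N)$ and generically invertible.*

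The Gaussian vectors serve only to compute covariances. No approximation is involved.

2.1. *When does a cut edge separate two groups of taxa?* For disjoint nonempty sets $A$ and $B$ of taxa, let $C_{AB}$ be the block matrix $(C_{ab})_{a\in A,b\in B}$.

THEOREM 2.1. *If a cut edge of $N[A\cup B]$ separates $A$ from $B$, then $\operatorname{rank}C_{AB}\le d$. Otherwise, $\operatorname{rank}C_{AB}\ge2d$ generically. In particular, the tree of blobs is generically identifiable among all networks.*

REMARK 2.1. The lower bound is proved at a point where every $Q_e$ is of Jukes–Cantor form. The theorem therefore also holds within the Jukes–Cantor and general time-reversible models with edge-specific rates.

2.2. *When are three taxa related by a tree?* Call $\{a,b,c\}$ *tree-like* if some vertex of $N[\{a,b,c\}]$ meets three cut edges of that graph which separate $a$, $b$ and $c$, respectively, from the other two. Define

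$$T_{abc}=C_{ab}C_{cb}^{-1}C_{ca}.$$

THEOREM 2.2. *Let $\kappa\ge3$. Generically, $T_{abc}$ is symmetric if and only if $\{a,b,c\}$ is tree-like.*

REMARK 2.2. Symmetry relations of this type were found by Allman and Rhodes [5] for the general Markov model on a single tree. The theorem shows that the relation survives the coalescent but not reticulation. Thus even a triangle is detected from one sequence per taxon.

## 3. Recovery of the network.

3.1. *Galled networks.* We impose three conditions on the semidirected network.

(G1) The edge leaving each hybrid vertex is a cut edge.

(G2) No vertex is a parent of two hybrid vertices.

Take a blob with more than one vertex, add the cut edges incident with it, and delete its hybrid vertices together with their edges and children. By (G1), what remains is a tree $S$, the *skeleton*. By (G2), its leaves are the outer ends of cut edges and the parents of hybrids have degree two in it. Its vertices of degree three are called *branch points*. Let $P_h$ be the path in $S$ between the two parents of a hybrid $h$.

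(G3) Every $P_h$ contains a branch point.

These are the binary networks of the class $\mathfrak C_4$ in [1]. They need not be planar, a blob may contain any number of hybrids, and every level-1 network whose semidirected cycles have length at least four qualifies.

THEOREM 3.1. *Let $\kappa\ge4$ be even. The semidirected topology is generically identifiable from the $C_{ab}$ in the class of networks satisfying* (G1)–(G3).

REMARK 3.1. The theorem covers nucleotides and amino acids. With exact gene tree quartet probabilities and one sample per taxon, [1] treats the smaller class $\mathfrak C_5$, in which each $P_h$ contains two branch points. The strongest results there use two samples per taxon.

3.2. *Networks with arbitrary reticulation.* Condition (G1) prevents a hybrid lineage from taking part in a later reticulation in the same blob. Denser sampling of taxa removes this restriction. Call $N$ *well sampled* if a known taxon $o$ is a child of the root and every hybrid edge $(x,h)$ satisfies the following: $x$ and its parent $u$ are tree vertices, and the other edge leaving $x$ and the other edge leaving $u$ are cut edges.

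THEOREM 3.2. *Let $\kappa$ be even. The rooted topology is generically identifiable from the $C_{ab}$ in the class of well sampled networks. This also holds within the submodels of Remark* 2.1.

REMARK 3.2. Any network with $k$ hybrids becomes well sampled after $4k+1$ taxa are added, namely an outgroup and two taxa along each hybrid edge.

3.3. *Reversible models.* The stationary reversible model has $Q_e=\mu_eQ$ in every population, including the root population, for a single reversible $Q$. It is a null subset of $\Theta(N)$, so Theorem 3.1 says nothing about it. At level one, the following holds.

THEOREM 3.3. *In the stationary reversible model with arbitrary $\mu_e>0$, the semidirected topology of a level-1 network is generically identifiable, up to contraction of cycles of length at most three and the directions of edges in 4-cycles.*

REMARK 3.3. This removes the clock from the unrooted, one-class case of [3]. Under a clock, that paper also locates the root and allows mixtures with unobserved class labels. We do not treat such mixtures, and we do not determine which vertex of a triangle is the hybrid.

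## 4. Estimation and bias correction.

Each rule above depends on the signs of finitely many polynomials in the site pattern probabilities. With common parameters, these can be evaluated at the observed frequencies. When there are many small classes of sites with different parameters, this does not work. Pooling the classes need not preserve the identities, while the plug-in value within a class has a bias that averaging over classes does not reduce. We therefore estimate each monomial from distinct sites of one class, as in Halmos [13].

THEOREM 4.1. *In the setting of Theorem* 2.1, 3.1, 3.2 *or* 3.3, *there are a null set $\Theta_0(N)$ and an integer $\ell$, the latter depending only on $\kappa$, with the following property. Under either scheme below, some estimator almost surely returns the feature in question for all sufficiently large $m$.*

(a) *There are $m$ independent loci of a fixed length. Every site has the distribution given by one parameter $\theta\notin\Theta_0(N)$, and the dependence within a locus is arbitrary.*

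(b) *There are $m$ independent labeled classes of $\ell$ sites. The sites of class $i$ are independent given its parameter $\theta_i$, and the $\theta_i$ are i.i.d. from an unknown distribution that is not concentrated on $\Theta_0(N)$.*

Part (a) allows any amount of recombination within loci. In part (b), rate matrices, coalescent lengths and inheritance probabilities may all vary among classes.

## APPENDIX

A.1. *Proofs for Section 2.* A *switching* is a spanning tree of $N$ obtained by keeping one edge into each hybrid. It corresponds to a boundary point of the parameter space with all $\gamma_e\in\{0,1\}$. Every directed path from the root extends to a switching.

PROOF OF PROPOSITION 2.1. Let $\pi(t)$ and $F(t)$ be the distributions for one and two lineages started at distance $t$ below the tail $u$ of an edge $e$. Then

$$F'(t)=Q_e^TF(t)+F(t)Q_e+\operatorname{diag}\pi(t)-F(t).$$

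With $M_e=\exp(\tau_eQ_e)$, it follows that $F(\tau_e)=M_e^TF_{uu}M_e+\Omega_e$, where

$$\Omega_e=\int_0^{\tau_e}e^{(\tau_e-t)Q_e^T}\{\operatorname{diag}\pi(t)-F(t)\}e^{(\tau_e-t)Q_e}\,dt. \tag{A.1}$$

The matrix $F(t)$ is symmetric with positive entries, and

$$z^T(\operatorname{diag}\pi-F)z=\tfrac12\sum_{i,j}F_{ij}(z_i-z_j)^2 .$$

Since $e^{sQ_e}$ is invertible and fixes constant vectors, $\Omega_e$ annihilates constants and is positive definite on $V_0$. In the root population the left-hand side of the differential equation is zero. Solving it expresses $C_{rr}$ as the same kind of integral over $(0,\infty)$, so $C_{rr}$ is positive definite too.

If $v$ is not an ancestor of $w$, the lineage from $w$ never enters an edge into $v$. Conditioning on the edges chosen at $v$, and using $\pi_v=\sum_{e=(u,v)}\gamma_eM_e^T\pi_u$, gives

$$C_{vw}=\sum_{e=(u,v)}\gamma_e\Lambda_eC_{uw},\qquad
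C_{vv}=\sum_{e=(u,v)}\sum_{e'=(u',v)}\gamma_e\gamma_{e'}\Lambda_eC_{uu'}\Lambda_{e'}^T+\sum_{e=(u,v)}\gamma_e^2\Omega_e .$$

These recursions determine all the matrices from $C_{rr}$, and the covariances of (2.1) satisfy them.

The distributions $\pi_r$ and $F_{rr}$ solve nonsingular linear systems. Hence all the matrices are analytic, and they are polynomials in the $\gamma_e$. At a switching, $C_{vw}$ is a product of matrices $\Lambda_e$, one positive definite matrix and matrices $\Lambda_e^T$. Thus $\det C_{vw}$ is not identically zero. □

We use four elementary facts.

(F1) *The variables on the two sides of a cut edge of $N[Z]$ are conditionally independent given the variable at either end of the edge.* Indeed, those on the side away from the root are functions of that variable and of noises that enter nowhere else.

(F2) *Let $A$ be a nonempty proper subset of $Z$. If a vertex $v$ lies on every directed path from the root to $A$ and is an ancestor of no taxon in $Z\setminus A$, then a cut edge of $N[Z]$ separates $A$ from $Z\setminus A$.* Every descendant of $v$ in $N[Z]$ is an ancestor of a taxon in $A$, so every path to it from the root contains $v$. The edge into $v$, or out of $v$ if $v$ is a hybrid, is therefore the required cut edge.

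(F3) Call the components left after deleting all hybrid edges *tree components*. *If $v$ and $w$ lie in the same tree component, then $\det C_{vw}>0$.* This follows from the product form used in the last proof.

(F4) *As $Q_e$ varies, the range of $\Lambda_e$ contains an open set of $d\times d$ matrices.* The linear map taking $Q_e$ to the restriction of $Q_e^T$ to $V_0$ is onto, and the exponential is a local diffeomorphism at zero.

LEMMA A.1. *Let $(X_v)$ be centered Gaussian vectors that are Markov on an undirected tree, with nonsingular joint covariance and invertible cross-covariances. Fix a vertex $u$, and put $K=C_{uu}$ and $L_v=C_{vu}K^{-1}$. Let $v\wedge w$ be the median of $u$, $v$ and $w$. Then*

$$C_{vw}=L_v(K+W_{v\wedge w})L_w^T, \tag{A.2}$$

*where $W_u=0$ and $W_v$ increases by a positive definite matrix along each edge leading away from $u$.*

PROOF. If $w$ follows $v$ on a path from $u$, then $X_w=EX_v+\varepsilon$, where $E$ is invertible and $\varepsilon$ is nondegenerate and independent of the variables on the side of $v$. Hence $L_w=EL_v$ and $L_w^{-1}X_w=L_v^{-1}X_v+L_w^{-1}\varepsilon$. Summing these independent increments gives (A.2). □

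PROOF OF THEOREM 2.1. The first assertion follows from (F1).

For the second, take Jukes–Cantor matrices that act on $V_0$ as $-q_eI$. By symmetry, $\Lambda_e=\lambda_eI$, $\Omega_e=\omega_eI$ and $C_{vw}=s_{vw}I$. Here $(s_{vw})$ is the covariance matrix of a scalar linear structural equation model on $N$, with coefficients $\gamma_e\lambda_e$, error variances $\sum_{e=(u,v)}\gamma_e^2\omega_e$ and root variance $s_{rr}=1/\{\kappa(1+2q_r)\}$.

Regard $\lambda_e=e^{-q_e\tau_e}$ and $\tau_e$ as free parameters. The number $\omega_e$ depends only on the parameters at or above $e$, and $0<\omega_e\le\tau_e$ by (A.1). It therefore takes infinitely many values as $\tau_e$ alone varies. Treating the edges from the leaves upward, we see that a polynomial in the $\lambda_e$, the $\omega_e$ and $s_{rr}$ that vanishes at all attainable values is zero.

A *trek* is a pair of directed paths with a common source, one ending in $A$ and the other in $B$. We use the rank-one case of the trek separation theorem [19]: all $2\times2$ minors of $(s_{ab})_{a\in A,b\in B}$ vanish identically in the coefficients and variances only if some vertex lies on the $A$-path of every trek, or on the $B$-path of every trek. We apply it to $N[A\cup B]$.

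Suppose that $v$ lies on every $A$-path. Then $v$ lies on every path from the root to $A$, and no proper descendant of $v$ has descendants in both $A$ and $B$. If $v$ has no descendant in $B$, then (F2) applies to $v$. Otherwise one child of $v$ leads only to $A$ and the other only to $B$, and (F2) applies to the former. In both cases a cut edge separates $A$ from $B$.

Consequently, if there is no such edge, then $(s_{ab})$ has rank at least two at some attainable point. There $C_{AB}=(s_{ab})\otimes I$ has rank at least $2d$, and analyticity completes the proof. □

LEMMA A.2. *A triple is tree-like if and only if it has the same median in every switching.*

PROOF. In a switching, the paths between $a$, $b$ and $c$ lie in $N[\{a,b,c\}]$ and must use the separating cut edges. This gives necessity.

Conversely, let $v$ be the common median. It has degree three in every switching, so it is a tree vertex whose children $v_1$ and $v_2$ are not hybrids. In each switching, one of the three taxa is below $v_1$, one is below $v_2$ and one is not below $v$. Call these positions their types.

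Change the edge chosen at one hybrid $h$. If $v$ is below $h$ in the switching, no type changes. Otherwise all taxa below $h$ have the same type, so at most one of the three is below $h$. The other two keep their types, and hence so does the third. Types are thus the same in all switchings. Since every path from the root extends to a switching, (F2) applies to $v_1$, $v_2$ and $v$. □

PROOF OF THEOREM 2.2. For a tree-like triple with median $u$, (F1) gives $C_{ab}=L_aKL_b^T$, where $K=C_{uu}$ and $L_a=C_{au}K^{-1}$, and likewise for the other pairs. Thus $T_{abc}=L_aKL_a^T$ is symmetric.

Otherwise, Lemma A.2 gives two switchings that differ at a single hybrid $h$ and have different medians. Exactly one of the three taxa is below $h$ in them. We may assume it is $a$, because $T_{bca}=ET_{abc}E^T$ with $E=C_{bc}C_{ac}^{-1}$.

At all other hybrids, set the inheritance probabilities to the values zero and one given by these switchings. The vertices not below $h$ then form a Markov tree. The parents $x$ and $y$ of $h$ project onto distinct vertices $u$ and $u'$ of the path from $b$ to $c$, and we name them so that $u$ is nearer to $b$. Apply (A.2) with base $u$. We have

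$$X_a=\alpha L_x^{-1}X_x+\beta L_y^{-1}X_y+\text{independent noise},$$

with $\alpha$ and $\beta$ invertible. Writing $\sigma=\alpha+\beta$, we obtain

$$C_{ab}=\sigma KL_b^T,\qquad C_{cb}=L_cKL_b^T,\qquad C_{ac}=(\sigma K+\beta W_{u'})L_c^T,$$

and therefore

$$T_{abc}=\sigma K\sigma^T+\beta W_{u'}\beta^T+\alpha W_{u'}\beta^T .$$

Varying $Q_{(x,h)}$ moves $\alpha$ through an open set, by (F4), and leaves $\beta$ and $W_{u'}$ fixed. As $d\ge2$, the last term can be made nonsymmetric. By continuity, $T_{abc}$ is nonsymmetric at an interior parameter point, and hence generically. □

A.2. *Proofs for Section 3.* We exclude the finitely many exceptional sets of Section 2.

PROOF OF THEOREM 3.1. *Step 1: reduction to one blob.* By (G2) and (G3), a blob with more than one vertex meets at least four cut edges. Such blobs are therefore exactly the vertices of degree at least four in the tree of blobs, which Theorem 2.1 supplies. Fix one, and choose a representative taxon beyond each incident cut edge. Let $Y$ consist of the representatives for the cut edges that do not leave a hybrid of this blob. We identify $Y$ with the leaves of $S$.

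By (2.1) and (F1), the variables on $S$ are Markov on $S$, so Lemma A.1 applies with any base $u$. If $g$ represents a hybrid $h$ with parents $x$ and $y$, then

$$X_g=\alpha L_x^{-1}X_x+\beta L_y^{-1}X_y+\varepsilon_g,\qquad \alpha=\gamma_eE_g\Lambda_eL_x, \tag{A.3}$$

where $e=(x,h)$, $E_g$ is the coefficient of $X_h$ in $X_g$, and $\beta$ has the analogous form. The $\varepsilon_g$ are independent of one another and of the variables on $S$. If the suppressed root is a parent of $h$, we first replace $X_r$ by its regression on the root's other child. This adds an independent term to $\varepsilon_g$ and inserts into $\alpha$ a factor that has positive determinant and does not depend on $Q_e$.

*Step 2: the hybrids.* We show that $Y$ is the unique largest set of representatives all of whose triples are tree-like. This device is due to [1], Lemma 4.2.

The set $Y$ has the property by Lemma A.2, and $|Y|\ge3$. Let $Z$ be another such set with $|Z|\ge3$. Call the *positions* of a representative its leaf of $S$ or, for a hybrid, its two parents. Suppose that $Z$ contains the representative of $h$, and delete the edges of $P_h$ from $S$. If two other members of $Z$ had positions in different components, then changing the choice at $h$ would move a median. Hence all positions of all other members lie in one component $S_h$.

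At least three components contain members of $Y$, namely those at the two ends of $P_h$ and one at a branch point. Thus $Y_h=Y\setminus S_h$ has at least two members, none of them in $Z$. If $h'$ is another hybrid represented in $Z$, then $P_{h'}\subset S_h$. The union of $P_h$ and the components other than $S_h$ is connected and has no edge in $P_{h'}$, so it lies in $S_{h'}$. Therefore $Y_h$ and $Y_{h'}$ are disjoint, and

$$|Y|\ge|Z\cap Y|+2|Z\setminus Y|.$$

This proves the claim.

Having done this for every blob, we know which taxa lie in the tree component of each hybrid and of each skeleton. Every tree component of the semidirected network contains a taxon. Indeed, it has at least two vertices of degree one, these are taxa or hybrids by (G1) and (G2), and at most one is a hybrid. We now choose each hybrid's representative in its own tree component, and one member $a_*$ of $Y$ in the tree component of the skeleton.

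*Step 3: the branch points on $P_h$.* Theorem 2.1, applied to bipartitions of $Y$, gives the tree $\bar S$ obtained from $S$ by suppressing vertices of degree two. By Lemma A.2, for $b,c\in Y$, the triple $\{g,b,c\}$ is tree-like exactly when the path from $b$ to $c$ shares no edge with $P_h$.

Let $u$ be a branch point, and take $a_1,a_2,a_3\in Y$, one in each of the three arms at $u$. If $u\in P_h$, then two edges at $u$ belong to $P_h$, and none of the triples $\{g,a_i,a_j\}$ is tree-like. If $u\notin P_h$, then $P_h$ lies in one arm, and one of these triples is tree-like. So we know which branch points lie on $P_h$.

*Step 4: the arms used by $P_h$.* Let $u\in P_h$ be a branch point, and use it as the base. Replacing $X_u$ by $L_{a_1}X_u$, we may suppose that $L_{a_1}=I$. Then (A.2) shows that

$$L_{a_2}=C_{a_2a_3}C_{a_1a_3}^{-1},\qquad L_{a_3}=C_{a_3a_2}C_{a_1a_2}^{-1},\qquad K=C_{a_1a_2}L_{a_2}^{-T}$$

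are known. With $\sigma=\alpha+\beta$, (A.3) gives

$$C_{ga_i}L_{a_i}^{-T}=\sigma K+\Gamma_i,\qquad
\Gamma_i=\begin{cases}\alpha W_{x\wedge a_i},&x\text{ in arm }i,\\ \beta W_{y\wedge a_i},&y\text{ in arm }i,\\ 0,&\text{otherwise}.\end{cases} \tag{A.4}$$

The differences $\Gamma_i-\Gamma_j$ are therefore known.

Take $a_1=a_*$. By (F3) and the choice of representatives, $\det\alpha>0$ and $\det\beta>0$. If $P_h$ uses arm $i$ but not arm $j$, then, because $d$ is odd,

$$\det(\Gamma_i-\Gamma_j)>0>\det(\Gamma_j-\Gamma_i).$$

The unused arm is thus the unique $j$ such that $\det(\Gamma_i-\Gamma_j)>0$ for both $i\ne j$. Doing this at each branch point on $P_h$ determines the route of $P_h$ in $\bar S$, including the two distinct edges that contain its ends. Once the unused arm is known, (A.4) also determines $\sigma$ and each $\Gamma_i$, for any choice of $a_1,a_2,a_3$.

*Step 5: the order along an edge.* It remains to order two parents $x$ and $x'$, of different hybrids $h$ and $h'$, that lie on the same edge of $\bar S$. Primes refer to $h'$.

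Suppose first that $P_h$ and $P_{h'}$ leave this edge through opposite ends $u$ and $u'$. Take $b,b'\in Y$ on the sides of $u$ and $u'$, respectively. If $x$ is nearer to $u$ than $x'$ is, an edge between them is a cut edge of $N[\{g,b,g',b'\}]$ separating $\{g,b\}$ from $\{g',b'\}$. Otherwise, a switching that selects $x$ and $x'$ displays $g'b|gb'$, and there is no such cut edge. Theorem 2.1 decides between the two cases.

Now suppose that both paths leave through $u$. Number the arms at $u$ so that $x$ and $x'$ are in arm 1, $y$ is in arm 2 and $y'$ is in arm $j\in\{2,3\}$. Choose $a_2$ beyond $y$, and put $z=y'\wedge a_j$. From (A.4),

$$\sigma=\Gamma_1W_x^{-1}+\Gamma_2W_y^{-1},\qquad \sigma'=\Gamma_1'W_{x'}^{-1}+\Gamma_j'W_z^{-1}.$$

Let $s$ be the farther of $x$ and $x'$ from $u$. When $j=2$, let $t$ be the farther of $y$ and $z$. Since $W_x^{-1}W_{x\wedge x'}W_{x'}^{-1}=W_s^{-1}$, and similarly in arm 2, (A.2) and (A.3) yield

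$$D:=C_{gg'}-\sigma K\sigma'^T=\Gamma_1W_s^{-1}\Gamma_1'^T+\mathbf 1_{\{j=2\}}\Gamma_2W_t^{-1}\Gamma_2'^T .$$

Put $R=\Gamma_j'^T\Gamma_1'^{-T}$. The matrix

$$G:=\Gamma_2^{-1}(D\Gamma_1'^{-T}-\sigma)
=\Gamma_2^{-1}\Gamma_1(W_s^{-1}-W_x^{-1})-W_y^{-1}+\mathbf 1_{\{j=2\}}W_t^{-1}R \tag{A.5}$$

is computable from the data. By (F4), applied to the edge $(y',h')$, the matrix $R-I$ is generically invertible. If $j=3$, our test matrix is $G$. If $j=2$, we use the two test matrices

$$G_1=G(R-I)^{-1},\qquad G_2=G-\sigma'^T\Gamma_1'^{-T}.$$

If $s=x$, one test matrix is symmetric. For $j=3$, we have $G=-W_y^{-1}$. For $j=2$ and $t=y$, we have $G_1=W_y^{-1}$. For $j=2$ and $t=z$, we have $G_2=-W_y^{-1}-W_{x'}^{-1}$.

If $s=x'$, then $W_s^{-1}-W_x^{-1}$ is negative definite. By (A.5), each test matrix has the form $\Gamma_2^{-1}\alpha E+E'$ with $E$ invertible. None of $\Gamma_2$, $E$ and $E'$ depends on $Q_{(x,h)}$, while $\alpha$ ranges over an open set by (F4). Generically, therefore, no test matrix is symmetric. This determines the order of $x$ and $x'$, and so the whole blob. □

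PROOF OF THEOREM 3.2. Call a parent of a hybrid an *attachment*. Call the remaining tree vertices, together with the taxa other than $o$, *nodes*. Every hybrid edge lies on an undirected cycle, and hence so does the edge into an attachment. It follows from the definition of a well sampled network that the child $h^+$ of a hybrid $h$ is a node, and that an internal node $u$ is of one of two kinds. Either both its children are nodes, or its children are a node and an attachment, whose own children are a node and a hybrid. In the second case, both of these nodes are heads of cut edges.

We first recover the sets of taxa below the nodes. For taxa $a\ne b$ other than $o$, let $v$ be the lowest vertex that lies on all paths from the root to $\{a,b\}$. It is a tree vertex, and both its children lead to $\{a,b\}$. It is not an attachment, since a path through the other parent of the hybrid would avoid it. So $v$ is a node. Every internal node arises in this way, from the ends $a$ and $b$ of two paths of tree edges through its two children.

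If a taxon $c\ne o$ is not below $v$, then (F2) gives a cut edge of $N[\{a,b,c,o\}]$ separating $\{a,b\}$ from $\{c,o\}$. Conversely, the head of such an edge is an ancestor of $v$ and not of $c$. Theorem 2.1 thus gives the set of taxa below each node.

For $a$ and $b$ reached by tree edges as above, the common ancestors of $a$ and $b$ are exactly the ancestors of $v$. Inclusion of these sets is therefore the same as ancestry among nodes, as in Willson's work on normal networks [20]. Form the Hasse diagram of this order. Its nodes with two parents are the $h^+$. A node of the first kind has its two children below it. A node $u$ of the second kind has three nodes $v_1$, $v_2$ and $h^+$ immediately below it, since $h^+$ cannot lie beyond the cut edge into $v_1$ or $v_2$. It only remains to decide whether the attachment $x$ lies above $v_1$ or above $v_2$.

Descend from $v_1$, $v_2$ and $h^+$, through nodes with one parent, to taxa $b_1$, $b_2$ and $g$. These descents use only tree edges. Let $L_i$ be the product of the $\Lambda_e$ along the path from $u$ to $b_i$. Then $C_{ob_i}=C_{ou}L_i^T$. If $x$ lies above $v_1$, (2.1) gives

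$$C_{gb_1}=C_{gu}L_1^T+E\,\Omega_{(u,x)}E'^T,\qquad C_{gb_2}=C_{gu}L_2^T,$$

where $E$ and $E'$ are the coefficients of the unique paths from $x$ to $g$ and $b_1$. Both have positive determinant. Hence

$$\Delta=C_{gb_1}-C_{gb_2}C_{ob_2}^{-1}C_{ob_1}=E\,\Omega_{(u,x)}E'^T$$

has positive determinant. If $x$ lies above $v_2$, the same calculation, with $E'$ now the coefficient from $x$ to $b_2$, gives $\Delta=-E\,\Omega_{(u,x)}E'^TL_2^{-T}L_1^T$. Its determinant is negative because $d$ is odd.

Only Theorem 2.1 and the generic invertibility of the $C_{vw}$ were used, and both hold in the submodels of Remark 2.1. □

PROOF OF THEOREM 3.3. We use a result of Baños [6], in the form stated in [3], Section 3. It says that the undirected four-taxon subnetworks of a binary level-1 network, with 2- and 3-cycles contracted, determine the semidirected network up to such contractions and the directions of edges in 4-cycles.

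Each of these subnetworks is a tree or a 4-cycle. By Theorem 2.1 and Remark 2.1, we know which it is, and we know the tree in the first case.

For a 4-cycle, let $g$ be the taxon below the hybrid, let $a_3$ be opposite to it and let $a_1,a_2$ be the other two taxa. Use as coordinates the nonconstant eigenfunctions of $Q$, chosen orthonormal for its stationary distribution. All the $\Lambda_e$ and $C_{vw}$ are then diagonal with positive diagonal entries. The derivation of (A.4) applies to this cycle and gives $\Gamma_3=0$, with $\sigma K$, $\Gamma_1$ and $\Gamma_2$ positive and diagonal. For $\{i,j,k\}=\{1,2,3\}$,

$$\det C_{ga_i}\det C_{a_ja_k}=\det(L_{a_1}L_{a_2}L_{a_3}K)\det(\sigma K+\Gamma_i).$$

This is strictly smallest for $i=3$. The change of coordinates multiplies the three products by the same positive number. Thus the smallest product identifies the opposite pairs, and with them the undirected cycle. □

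A.3. *Proof for Section 4.*

PROOF OF THEOREM 4.1. Let $p(\theta)$ be the vector of site pattern probabilities. Each $C_{ab}$ is quadratic in $p$. Express a rank test by the sum of squares of the minors of order $d+1$. Express a symmetry test by clearing denominators and summing the squares of the entries of the skew-symmetric part. In a sign test, clear denominators with even powers. The symmetry and sign tests have finitely many fixed forms, so the degrees of all these polynomials are bounded by some $\ell$ depending only on $\kappa$.

For a given $N$, each polynomial $f$ whose sign is needed to reach the correct answer has one sign, positive, zero or negative, outside a null set. Let $\Theta_0(N)$ be the union of these sets. By continuity, the corresponding weak inequality or equality holds at every parameter. The only comparisons without a fixed sign are those between the two used arms in Step 4 and between the two larger products in Theorem 3.3. They do not affect the decisions.

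Under (a), evaluate $f$ at the average pattern frequencies. By Hoeffding's inequality and the Borel–Cantelli lemma, the error is almost surely $O(\sqrt{\log m/m})$.

Under (b), replace each monomial $p(z_1)\cdots p(z_k)$ of $f$ by the indicator that the first $k$ sites of class $i$ show the patterns $z_1,\ldots,z_k$. The resulting variables are bounded and i.i.d., with mean $\mathbf E f(p(\theta_1))$. This mean has the generic sign of $f$, because the weak relation holds everywhere and $P\{\theta_1\notin\Theta_0(N)\}>0$. Their average has the same order of error as in (a).

In either case, treat an estimate as zero if its absolute value is at most $m^{-1/3}$, and otherwise use its sign. Almost surely, all of the finitely many decisions are eventually correct. □
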